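\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\dc}{\operatorname{dc}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\bits}{\{\pm 1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\bx}{\boldsymbol{x}}

\title{A Simple Proof That Distribution-Free SQ Learning\\ Does Not Imply Low Dimension Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Patel's separation between distribution-free statistical query learning and dimension complexity. Our class of functions on $\bits^n$ has dimension complexity $2^{\Omega(\sqrt n)}$, and a deterministic algorithm learns it to error $\varepsilon$ under every distribution with $O(n^2)$ non-adaptive queries of tolerance $\Omega(\varepsilon/n^2)$. The lower bound is a counting argument. The learner is the textbook elimination algorithm for $2$-CNFs, followed by the observation that two points determine a line.
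\end{abstract}

\section{Introduction}
The \emph{dimension complexity} $\dc(\calC)$ of a class $\calC$ of Boolean functions measures how many fixed features a linear classifier needs in order to express the whole class. It is the least $r$ for which there are a map $\phi:\bits^n\to\R^r$ and vectors $w_f\in\R^r$ with
\[ f(x)=\sign\langle w_f,\phi(x)\rangle \qquad\text{for all } f\in\calC \text{ and } x\in\bits^n. \]
Feldman, Kamath, and Srebro \cite{FKS} asked whether every class with an efficient distribution-free statistical query (SQ) learner has small dimension complexity. Patel showed that the answer is no, and this note gives a simpler proof of that result.

\begin{theorem}[Patel \cite{Patel}]
\label{thm:main}
Some class $\calC$ of Boolean functions on $\bits^n$ has $\dc(\calC)=n^{\omega(1)}$, although a distribution-free SQ algorithm learns it to error $0.01$ with $\mathrm{poly}(n)$ queries of tolerance $1/\mathrm{poly}(n)$.
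\end{theorem}

The original proof combines the Razborov--Sherstov sign rank bound \cite{RS}, an agnostic learner for conjunctions \cite{DKR}, and SQ boosting \cite{AD}. We use none of these, and we obtain dimension complexity $2^{\Omega(\sqrt n)}$ in place of a quasi-polynomial bound. Patel's example has two features beyond Theorem~\ref{thm:main} that we do not claim: it is an explicit class of DNFs, and its learner is also efficient in running time.

The closest earlier work is a second separation, due to Mausberg \cite{Mausberg}, which builds on incidence constructions of Hatami et al.\ \cite{HHPTZ} and also covers other notions of representation. (We know this work only through its description in \cite{CLW}.) Separations for neural network training appear in \cite{Barzilai,CLW}.

Each of our functions is positive on a subset of a ``line'' in the cube. The idea of getting large dimension complexity by counting subsets of lines is not ours. It appears in \cite{AMY,HHPTZ}, following \cite{AFR,BES}. Our contribution is to choose lines that are defined by $2$-CNFs, which makes learning almost immediate. The elimination algorithm of Valiant \cite{Valiant}, in the SQ form given by Kearns \cite{Kearns}, finds a subset of the target's line that carries nearly all of the positive mass. If this subset is a single point, the target is close to a point function. Otherwise the subset determines the line, and hence the target.

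\medskip
\noindent\textbf{Statement on AI Usage.} This note, including its proofs, was produced by an AI system.

\section{Preliminaries}
\paragraph{Conventions.}
Boolean functions take values in $\bits$, and $\sign(0)=1$. Bold letters are random variables. A \emph{short term} is a condition that fixes the values of one or two coordinates of $x\in\bits^n$. There are $2n+4\binom n2=2n^2$ short terms.

\subsection{The Statistical Query Model}
A distribution-free SQ learner for $\calC$ \cite{Kearns} knows the class, but neither the target $f\in\calC$ nor the distribution $\calD$ on $\bits^n$. A \emph{query of tolerance $\tau$} is a function $q:\bits^n\times\bits\to[-1,1]$, and the reply may be any number within $\tau$ of $\mathbb{E}_{\bx\sim\calD}[q(\bx,f(\bx))]$. The algorithm \emph{learns $\calC$ to error $\varepsilon$} if, for all $f$, all $\calD$, and all valid replies, it outputs a function $h$ with $\Pr_{\bx\sim\calD}[h(\bx)\ne f(\bx)]\le\varepsilon$. Our learner is deterministic, so we need not allow a failure probability. As in \cite{Patel}, efficiency refers to the number of queries and their tolerance.

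\section{The Construction}
Let $n=m^2$ and view each $x\in\bits^n$ as an $m\times m$ matrix. For $R,S\subseteq[m]$, let $x^{R\times S}$ be $x$ with the entries in the rectangle $R\times S$ negated. For nonempty $S$, the \emph{line} through $x$ with \emph{direction} $S$ is
\[ L=\{x^{R\times S} : R\subseteq[m]\}. \]
A \emph{labeling} assigns to each line $L$ one function $f_L:\bits^n\to\bits$ that equals $-1$ outside $L$. Its class is
\[ \calC=\{f_L : L \text{ is a line}\}. \]

\begin{theorem}
\label{thm:formal}
These classes have the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item For some labeling, $\dc(\calC)=\Omega(2^{\sqrt n}/n)$.
\item For every labeling and every $\varepsilon\in(0,1)$, the class $\calC$ can be learned to error $\varepsilon$ with $2n^2+1$ non-adaptive queries of tolerance $\varepsilon/(8n^2)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} follows with $\varepsilon=0.01$. (If $n$ is not a square, take $m=\lfloor\sqrt n\rfloor$ and ignore the extra coordinates.) We need only three facts about lines.

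\begin{claim}
\label{clm:lines}
The lines satisfy the following.
\begin{enumerate}[label=$(\alph*)$]
\item Two distinct points lie on at most one line.
\item There are $(2^m-1)2^{n-m}$ lines, each with $2^m$ points.
\item If $L$ is a line and $z\notin L$, then some short term holds at $z$ and at no point of $L$.
\end{enumerate}
\end{claim}

\begin{proof}
For each of the $2^m-1$ directions $S$, the lines with direction $S$ partition the cube into sets of size $2^m$. Two distinct points of such a line differ exactly on a nonempty rectangle $R\times S$, which determines $S$. This gives $(a)$ and $(b)$.

For $(c)$, let $L$ pass through $x$ with direction $S$. Since $z\notin L$, either $z$ differs from $x$ at a position $(i,j)$ with $j\notin S$, or it differs from $x$ at exactly one of two positions $(i,j),(i,j')$ with $j,j'\in S$. Both conditions are short terms, and no point of $L$ satisfies either.
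\end{proof}

\subsection{Dimension Complexity Lower Bound}
We show that there are too many labelings for all of them to have low-dimensional representations. A weak form of Warren's bound on sign patterns \cite{Warren} suffices. To keep the note self-contained, we include its standard proof by counting critical points (cf.\ \cite{Milnor}).

\begin{theorem}[Sign pattern bound]
\label{thm:patterns}
Let $p_1,\dots,p_M$ be real polynomials of degree at most $2$ in $v$ variables. As $u$ ranges over the points of $\R^v$ where no $p_i$ vanishes, the vector $(\sign p_i(u))_{i\le M}$ takes at most $(2M+1)^v$ values.
\end{theorem}

\begin{proof}
Let $P=\prod_i p_i$, and let $G(u)=u-\nabla P(u)/P(u)$ on the open set where $P\neq0$. By Sard's theorem, there is a $c\in\R^v$ such that the Jacobian $DG(u)$ is invertible whenever $G(u)=c$.

Each sign vector that occurs does so on an open set whose boundary lies in $\{P=0\}$. The function $|P(u)|e^{-\|u-c\|^2/2}$ is positive on this set, is zero on its boundary, and tends to zero at infinity. It therefore attains a maximum in the set. At that point the gradient of its logarithm, which is $c-G(u)$, is zero. So each sign vector gives its own solution of
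\[ (u-c)P(u)-\nabla P(u)=0, \]
and the Jacobian of the left side at this solution is the invertible matrix $P(u)\,DG(u)$. By B\'ezout's theorem, $v$ polynomial equations of degree at most $2M+1$ in $v$ variables have at most $(2M+1)^v$ solutions with invertible Jacobian.
\end{proof}

\begin{claim}
For some labeling, $\dc(\calC)+1\ge\dfrac{2^m-1}{2(n+m+1)}$. Hence Theorem~\ref{thm:formal}$(i)$ holds.
\end{claim}

\begin{proof}
By Claim~\ref{clm:lines}$(b)$, there are at most $2^n$ lines and exactly $M=(2^m-1)2^n$ pairs $(L,x)$ with $x\in L$. A labeling is a free choice of one sign $f_L(x)$ for each such pair.

Let $r$ be the maximum of $\dc(\calC)$ over all labelings. Then every labeling can be written as $f_L(x)=\sign\langle w_L,\phi_x\rangle$ with $w_L,\phi_x\in\R^{r+1}$ and with all inner products nonzero: the extra coordinate adds a small positive constant to each of them. Now regard the entries of the vectors $w_L$ and $\phi_x$ as $v\le 2^{n+1}(r+1)$ variables. The $M$ quadratic polynomials $\langle w_L,\phi_x\rangle$ with $x\in L$ realize all $2^M$ sign vectors, so Theorem~\ref{thm:patterns} gives
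\[ (2^m-1)2^n=M\le v\log_2(2M+1)\le 2^{n+1}(r+1)(n+m+1). \qedhere \]
\end{proof}

\subsection{Statistical Query Upper Bound}
Fix any labeling and let $\tau=\varepsilon/(8n^2)$. The learner asks for estimates $\hat\mu$ and $\hat\mu_T$, each with tolerance $\tau$, of the $2n^2+1$ probabilities
\[ \mu=\Pr_{\bx\sim\calD}[f(\bx)=1], \qquad \mu_T=\Pr_{\bx\sim\calD}[f(\bx)=1\text{ and }\bx\text{ satisfies }T], \]
where $T$ ranges over the short terms. Call $T$ \emph{light} if $\hat\mu_T\le\tau$, and let $H$ be the set of points that satisfy no light term. The output is chosen as follows.
\begin{enumerate}
\item If $\hat\mu\le3\varepsilon/4$, output the constant $-1$.
\item Otherwise, if $H=\{z\}$, output the function that equals $1$ only at $z$.
\item Otherwise, find a line $L'$ containing $H$ and output $f_{L'}$.
\end{enumerate}

\begin{claim}
The output is well defined and has error at most $\varepsilon$. Hence Theorem~\ref{thm:formal}$(ii)$ holds.
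\end{claim}

\begin{proof}
In the first case the error is $\mu\le3\varepsilon/4+\tau\le\varepsilon$. We may therefore assume that $\hat\mu>3\varepsilon/4$, which implies $\mu>\varepsilon/2$.

Let the target be $f=f_L$. By Claim~\ref{clm:lines}$(c)$, each point outside $L$ satisfies a short term $T$ that holds nowhere on $L$. This term has $\mu_T=0$, so it is light. Thus $H\subseteq L$. Also, every light term has $\mu_T\le2\tau$, so a union bound gives
\begin{equation}
\label{eq:mass}
\Pr_{\bx\sim\calD}[f(\bx)=1\text{ and }\bx\notin H]\le 2n^2\cdot2\tau=\varepsilon/2.
\end{equation}
Since $\mu>\varepsilon/2$, the set $H$ contains a point where $f=1$.

If $H=\{z\}$, then $f(z)=1$. The output errs only on positive points outside $H$, so its error is at most $\varepsilon/2$ by \eqref{eq:mass}. If $|H|\ge2$, then by Claim~\ref{clm:lines}$(a)$ the only line containing $H$ is $L$, and the output is exactly $f$.
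\end{proof}

This completes the proofs of Theorems~\ref{thm:formal} and~\ref{thm:main}.

\begin{thebibliography}{HHP$^+$22}
\bibitem[Mau26]{Mausberg}
Mausberg.
Distribution-independent SQ learning does not imply low dimension complexity.
Cited in \cite{CLW}.
\end{thebibliography}

\end{document}
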